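\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ru}{Ru}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{A Sharp Tail Bound For The Rotation Of Convex Reeb Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
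Let $Y$ be the smooth boundary of a convex domain in $\R^{2n}$, $n\ge2$, and let $f$ be the local rotation number of its Reeb flow, multiplied by the minimal period of a closed orbit. Chaidez and Edtmair showed that, for $n=2$, the average of $f$ lies between two universal positive constants. We prove that
\[\vol\{f\ge t\}\le C_n\cdot t^{-2}\cdot\vol(Y)\]
and that the exponent is optimal. In every dimension, the $L^p$ mean of $f$ lies between two positive constants independent of $Y$ exactly when $0<p<2$. We also show that every convex domain is a limit, in $W^{2,p}$ for all finite $p$, of dynamically convex domains that are not symplectically convex and whose Ruelle invariants converge to its own.
\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge2$ and identify $\R^{2n}$ with $\C^n$. Write $z=(z^1,\dots,z^n)$, let $J$ be multiplication by $i$, and set
\[\omega(u,v)=\langle Ju,v\rangle\qquad\text{and}\qquad\lambda_z=\tfrac12\,\omega(z,\cdot).\]
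A \emph{domain} will be a compact region $X\subset\R^{2n}$, star-shaped about the interior point $0$, whose boundary $Y$ is smooth and transverse to the radial direction. Thus $X=\{H\le1\}$ for a unique positively $2$-homogeneous function $H$. The form $\lambda|_Y$ is a contact form, and its Reeb flow is the restriction of the flow $\phi_t$ of $J\nabla H$. We write $c(X)$ for the minimal period of a closed Reeb orbit, and $\mu$ for the contact volume on $Y$, scaled to have total mass $1$. Convergence of domains refers to convergence of $H$ on the unit sphere.

\subsection{Two Notions Of Convexity}
A domain is \emph{symplectically convex} if its boundary is strictly contactomorphic to that of a convex domain. It is \emph{dynamically convex} if every closed Reeb orbit has (lower semicontinuous) Conley--Zehnder index at least $n+1$. The second notion is due to Hofer--Wysocki--Zehnder \cite{HWZ}, who showed that it holds when $Y$ is positively curved.

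Chaidez and Edtmair separated the two notions by means of the \emph{local rotation number} $\rot:Y\to\R$ of Ruelle \cite{Ru}. This is the asymptotic rate at which the linearized flow turns along an orbit (see \S\ref{ss:rot}). Its integral against the contact volume is the \emph{Ruelle invariant} $\Ru(X)$. We work with the scale invariant function
\[f=c(X)\cdot\rot,\qquad\text{for which}\qquad\int_Yf\,d\mu=\frac{\Ru(X)\cdot c(X)}{n!\,\vol(X)}.\]
For $n=2$, this average is the quantity $\operatorname{ru}\cdot\sys^{1/2}$ of \cite{CE1}.

\begin{thm}[Chaidez--Edtmair \cite{CE1}]\label{thm:CE}
For convex domains in $\R^4$, the average of $f$ lies between two universal positive constants. Each of the two bounds is violated by some dynamically convex domain.
\end{thm}

In \cite{CE2}, the same authors extended the upper bound to all dimensions, with a constant larger than $\exp(8n^4)$, and suggested that the lower bound should extend too. Dardennes--Gutt--Zhang \cite{DGZ} gave toric counterexamples, and showed that the average lies in $[1/2,3]$ for toric domains that are convex in $\R^4$. Dardennes--Gutt--Ramos--Zhang \cite{DGRZ} found dynamically convex domains far from all convex ones in the coarse symplectic Banach--Mazur distance.

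The bounds in \cite{CE1,CE2} see only the average of $f$. They allow $f$ to be of size $t$ on a set of measure $1/t$.

\begin{question}\label{q}
How large can $\mu\{f\ge t\}$ be for a convex domain? For which $p$ does Theorem \ref{thm:CE} hold with the $L^p$ mean in place of the average?
\end{question}

\subsection{Main Result}
We answer Question \ref{q} in all dimensions.

\begin{thm}\label{thm:main}
There is a universal constant $A$ such that every symplectically convex domain in $\R^{2n}$ satisfies
\begin{align}
\mu\{f\ge t\}&\le A\,n^{12}\cdot t^{-2}\qquad\text{for all }t>0,\label{eq:upper}\\
\mu\{f\ge A^{-1}n^{-11}\}&\ge A^{-1}n^{-34}.\label{eq:lower}
\end{align}
The decay in \eqref{eq:upper} is optimal: there is an $a_n>0$ such that, for every $T$, some convex domain in $\R^{2n}$ has $\mu\{f\ge t\}\ge a_nt^{-2}$ for all $t\in[1,T]$.
\end{thm}

For $p\in\R$, let $M_p(X)=(\int_Yf^p\,d\mu)^{1/p}$, where $M_0$ is the geometric mean.

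\begin{cor}\label{cor:Lp}
On convex domains in $\R^{2n}$, the mean $M_p$ is bounded above if and only if $p<2$. It is bounded away from $0$ if and only if $p>0$.
\end{cor}

The inequalities of \cite{CE1,CE2} are contained in the case $p=1$. We do not determine the best constants, and we do not claim that the powers of $n$ are optimal.

Here is the idea behind \eqref{eq:upper}. In \cite{CE1,CE2}, rotation is bounded by curvature, which is controlled in $L^1$. That method stops at $p=1$, since an edge rounded at scale $\epsilon$ has curvature $1/\epsilon$ on a set of measure $\epsilon$. However, curvature in a single direction only shears. Fast rotation needs curvature in two directions, and this should use up \emph{area} in the image of $\nabla H$. The difficulty is that an orbit may meet the two directions at different times. We therefore integrate approximate subdifferentials of $H$ along orbit segments of duration $\tau$. The resulting convex sets form an almost monotone family inside a ball of radius $2\tau$. A planar covering argument then shows that the linearized flow makes a full turn only on a set of measure $O(\tau^2)$.

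\begin{remark}
Approximate subdifferentials are due to Br{\o}ndsted--Rockafellar \cite{BR}. For a single convex function, estimates by the area of the gradient image go back to Alexandrov, and the exponent $2$ is the codimension of the corresponding singular set in \cite{AAC}. The normalization by John's ellipsoid is taken from \cite{CE1}, and our proof of \eqref{eq:lower} adapts the acceleration estimate of that paper.
\end{remark}

\subsection{Counterexamples}
The tail bound detects non-convexity at an exact threshold. For $q>0$ and $0<\epsilon\le1$, let $X_{q,\epsilon}$ be the smoothed $\ell^q$-sum of $n$ disks given by
\begin{equation}\label{eq:lq}
H=\Big(\sum_{j=1}^n\big(|z^j|^2+\epsilon^2|z|^2\big)^{q/2}\Big)^{2/q}.
\end{equation}

\begin{cor}\label{cor:lq}
Every $X_{q,\epsilon}$ is dynamically convex. If $q\ge1$, it is convex. If $q<1$, it is not symplectically convex for any sufficiently small $\epsilon$.
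\end{cor}

The unsmoothed domains in $\R^4$ are the examples of \cite{DGRZ}. There a stronger, metric form of non-convexity is proved for $q$ below about $3\cdot10^{-8}$.

Our last result shows that counterexamples accumulate at every convex domain, with no visible change in the quantities of Theorem \ref{thm:CE}.

\begin{thm}\label{thm:dense}
Let $X\subset\R^{2n}$ be a convex domain. There are two sequences $X_k^-$ and $X_k^+$ of dynamically convex domains that are not symplectically convex, whose volumes, minimal periods and Ruelle invariants converge to those of $X$, and which have the following properties.
\begin{itemize}
\item[(a)] $X_k^-\to X$ in $W^{2,p}$ for every $p<\infty$, and hence in $C^{1,\alpha}$ for every $\alpha<1$.
\item[(b)] $X_k^+\to X$ in $C^1$ and in $W^{2,p}$ for every $p<2$. The local rotation number of $X_k^+$ is bounded below by a positive constant independent of $k$.
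\end{itemize}
\end{thm}

Part (a) fails for $p=\infty$, because positive curvature is a $C^2$-open condition. The domains $X_k^-$ violate an elementary pointwise lower bound (Lemma \ref{lem:pointwise}), while the domains $X_k^+$ violate \eqref{eq:upper}. Both are built from twists in small balls, as in \cite{ABHS,CE1}.

\subsection*{Outline}
In {\bf\S\ref{s:prelim}}, we collect facts on windings, the local rotation number and John's ellipsoid.

In {\bf\S\ref{s:bound}}, we prove \eqref{eq:upper} and \eqref{eq:lower}. We introduce integrated subdifferentials (\S\ref{ss:sub}), show that they are almost monotone (\S\ref{ss:mono}), run the covering argument (\S\ref{ss:cover}) and conclude (\S\ref{ss:proof}).

In {\bf\S\ref{s:examples}}, we prove the optimality statements and the two corollaries (\S\ref{ss:toric}), and then Theorem \ref{thm:dense} (\S\ref{ss:box}--\ref{ss:construction}).

\section{Windings And The Local Rotation Number}\label{s:prelim}
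The material of this section is standard. We give short proofs of the precise estimates that we use.

\subsection{Windings}
Given a path of Lagrangian planes in $\C^n$, choose a continuous path of real bases $v_1,\dots,v_n$. The \emph{winding} of the path is the total change of $\frac1{2\pi}\arg\det_\C(v_1,\dots,v_n)$. It is independent of the bases and additive under concatenation.

Let $\Phi=(\Phi_t)_{0\le t\le T}$ be a path in $\Sp(2n)$ starting at the identity. For a Lagrangian plane $\Lambda$, let $\rho_\Lambda(\Phi)$ be the winding of $\Phi_t\Lambda$. Write $\Phi_t=\Phi_t^\C+\Phi_t^a$ as the sum of its complex linear and antilinear parts. The identity $\omega(\Phi_t\zeta,\Phi_tJ\zeta)=|\zeta|^2$ reads
\begin{equation}\label{eq:parts}
|\Phi_t^\C\zeta|^2-|\Phi_t^a\zeta|^2=|\zeta|^2.
\end{equation}
So $\Phi_t^\C$ is invertible, and we let $\rho_\C(\Phi)$ be the total change of $\frac1{2\pi}\arg\det_\C\Phi_t^\C$.

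\begin{lemma}\label{lem:wind}
For every Lagrangian plane $\Lambda$, the following hold.
\begin{itemize}
\item[(a)] $|\rho_\Lambda(\Phi)-\rho_\C(\Phi)|\le n/4$.
\item[(b)] If $\omega(\zeta,\Phi_t\zeta)\ge0$ for all $\zeta$ and $t$, then $\rho_\Lambda(\Phi)\le3n/4$.
\item[(c)] If $\dot\Phi_t=JS_t\Phi_t$, then $\rho_\Lambda(\Phi)=\frac1{2\pi}\int_0^T\tr(S_t|_{\Phi_t\Lambda})\,dt$, where $S_t$ is restricted as a quadratic form.
\end{itemize}
\end{lemma}

\begin{proof}
Applying \eqref{eq:parts} to the transpose of $\Phi_t$ gives $\|(\Phi_t^\C)^{-1}\Phi_t^a\|<1$. Let $\kappa$ be the complex conjugation fixing $\Lambda$. On $\Lambda$, the map $\Phi_t$ agrees with the complex linear map $\Phi_t^\C\cdot(1+(\Phi_t^\C)^{-1}\Phi_t^a\kappa)$. The eigenvalues of the second factor have positive real part, which gives (a).

The hypothesis of (b) is inherited by $\Phi_t^\C=\frac12(\Phi_t-J\Phi_tJ)$. So the eigenvalues of $\Phi_t^\C$ are nonzero and lie in the closed upper half plane. The sum of their arguments, taken in $[0,\pi]$, is continuous in $t$ and starts at $0$. Hence $\rho_\C(\Phi)\le n/2$, and (b) follows from (a).

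For (c), differentiate at a given time using a basis $v_j$ of $\Phi_t\Lambda$ that is orthonormal at that time. It is then a unitary basis of $\C^n$, so the derivative of $\arg\det_\C$ is $\sum_j\langle JS_tv_j,Jv_j\rangle$.
\end{proof}

\subsection{Local Rotation Number}\label{ss:rot}
Let $X$ be a domain. For $z\ne0$, write $z_t=\phi_t(z)$ and $\Phi_t(z)=d\phi_t(z)$. This path is generated by the Hessian $S=\nabla^2H$ along the orbit. Let $\rho_T^+(z)$ and $\rho_T^-(z)$ be the maximum and minimum over $\Lambda$ of its winding $\rho_\Lambda$ on $[0,T]$. Along orbits, $\rho^+$ is subadditive and $\rho^-$ is superadditive, and they differ by at most $n/2$. By Kingman's theorem, the limit
\[\rot=\lim_{T\to\infty}\rho_T^\pm/T\]
exists almost everywhere and is flow invariant. For every invariant measurable set $E\subset Y$ and every $T>0$,
\begin{equation}\label{eq:finite}
\frac1T\int_E\rho_T^-\,d\mu\ \le\ \int_E\rot\,d\mu\ \le\ \frac1T\int_E\rho_T^+\,d\mu.
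\end{equation}

The symplectic complement of the contact structure has the invariant frame $z,J\nabla H$. Therefore $\rot$ equals the rotation rate of the linearized Reeb flow on the contact structure, which is the definition in \cite{CE1}; see \cite[\S1.1--1.2]{CE2}. In particular, $f$ is preserved by strict contactomorphisms.

The functions $\rho_T^\pm$ are constant on rays. Radial projection carries normalized Lebesgue measure on $X$ to $\mu$, so we may compute their distributions on either $X$ or $Y$.

\subsection{Normalized Domains}
We call a convex domain $X$ \emph{normalized} if
\[E\subset X\subset2n\cdot E,\qquad\text{where}\quad E=\Big\{\sum_j|z^j|^2/r_j^2\le1\Big\}\quad\text{and}\quad1=r_1\le\dots\le r_n.\]
By John's theorem \cite{J} and the symplectic normal form of an ellipsoid, an affine symplectomorphism and a dilation take any convex domain to a normalized one. By Moser's argument, the affine map does not change the strict contactomorphism type of the boundary \cite[\S3.1]{CE1}. The dilation does not change $f$.

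The minimal period is monotone under inclusion of convex domains \cite{HZ}. Also, $\sqrt H$ is $1$-Lipschitz when $X$ is convex and contains the unit ball. A normalized domain therefore satisfies
\begin{equation}\label{eq:normal}
\pi\le c(X)\le4\pi n^2,\qquad|\nabla H|\le2\ \text{ on }X,\qquad|z^1|\le2n\ \text{ on }X.
\end{equation}

Linear growth of the index on convex hypersurfaces is well known (see \cite[Rmk.~4.13]{GG}). We need the following form of it. Put $\sys(X)=c(X)^n/(n!\vol(X))$.

\begin{lemma}\label{lem:pointwise}
If $X$ is convex and lies in $\{|z|\le R\}$, then $\rho_T^-\ge T/(\pi R^2)-n/2$. Consequently, every symplectically convex domain satisfies $f\ge(2n)^{-2n-2}\sys(X)$.
\end{lemma}

\begin{proof}
Let $z\in Y$. By homogeneity, $\Phi_t(z)z=z_t$ and $\langle Sz,z\rangle=2$. Since $S\ge0$, Lemma \ref{lem:wind}(c) gives $\rho_\Lambda\ge T/(\pi R^2)$ for any $\Lambda$ containing $z$. This proves the first claim. For a normalized domain, we can take $R=2nr_n$. Then $f\ge(2n)^{-2}r_n^{-2}$, while $\sys(X)\le(2n)^{2n}r_n^{-2}$.
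\end{proof}

\section{Bounding The Distribution Of The Rotation}\label{s:bound}
Throughout this section, $X$ is a normalized convex domain. The main step is the following short time estimate.

\begin{prop}\label{prop:short}
There is a universal constant $K$ with the following property. For every $\tau>0$, all $z\in X$ outside a set of volume at most $Kn^6\tau^2\vol(X)$ satisfy
\[\omega(z'-z,\,z'_t-z_t)\ge0\qquad\text{for all }z'\in X\text{ and }t\in[0,\tau].\]
\end{prop}

We fix $\tau$ until the end of \S\ref{ss:cover}.

\subsection{Integrated Subdifferentials}\label{ss:sub}
Let $F$ equal $H$ on $X$ and $2\sqrt H-1$ outside $X$. This function is convex, $C^1$ and $2$-Lipschitz. For $x,q\in\R^{2n}$, define
\[\cE(x,q)=\sup_{w\in\R^{2n}}\big(F(x)+\langle\nabla F(x)+q,\,w-x\rangle-F(w)\big)\in[0,\infty].\]
This is convex in $q$, vanishes at $q=0$, and is finite only if $|\nabla F(x)+q|\le2$.

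\begin{definition}
For $z\in X$ and $\delta>0$, let $\cQ_\delta(z)$ be the set of measurable maps $q:[0,\tau]\to\R^{2n}$ with $\int_0^\tau\cE(z_t,q_t)\,dt\le\delta$. Set
\[v(z)=\int_0^\tau\nabla F(z_t)\,dt\qquad\text{and}\qquad V_\delta(z)=\Big\{\int_0^\tau q_t\,dt\ :\ q\in\cQ_\delta(z)\Big\}.\]
For each of the $\binom{2n}2$ real coordinate $2$-planes $\Pi$, let $a_\delta^\Pi(z)$ be the area of the orthogonal projection of $V_\delta(z)$ to $\Pi$. Let $a_\delta(z)=\max_\Pi a_\delta^\Pi(z)$.
\end{definition}

The set $V_\delta(z)$ is convex and contains $0$, and $v(z)+V_\delta(z)$ lies in the ball of radius $2\tau$ about $0$. Since $\cE\ge0$ and $\cE(x,0)=0$, the set $\cQ_\delta(z)$ is preserved by multiplication with indicator functions of measurable subsets of $[0,\tau]$.

\begin{lemma}\label{lem:cont}
The area $a_\delta^\Pi(z)$ is continuous in $(z,\delta)\in X\times(0,\infty)$.
\end{lemma}

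\begin{proof}
Convexity of $\cE$ gives $V_\delta\subset V_{s\delta}\subset sV_\delta$ for $s\ge1$. If the slope $\nabla F(x)+q$ is held fixed and $\cE$ is finite, then $\cE$ is $4$-Lipschitz in $x$. Hence
\[v(z)+V_\delta(z)\subset v(z')+V_{\delta+\epsilon}(z'),\qquad\text{where}\quad\epsilon=4\int_0^\tau|z_t-z'_t|\,dt.\]
The same holds with $z$ and $z'$ exchanged. These inclusions imply the lemma.
\end{proof}

\begin{definition}
The \emph{critical scale} of $z\in X$ is
\[\delta(z)=\sup\{\delta>0\ :\ a_\delta(z)\ge\delta/(32n)\},\]
with $\delta(z)=0$ if this set is empty.
\end{definition}

Since $a_\delta\le4\pi\tau^2$, the critical scale is bounded. By Lemma \ref{lem:cont}, it is upper semicontinuous, and
\begin{equation}\label{eq:critical}
a_{\delta(z)}(z)=\delta(z)/(32n)\qquad\text{whenever }\delta(z)>0.
\end{equation}
Above the critical scale, symplectic areas are small in the following sense.

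\begin{lemma}\label{lem:area}
Let $M>0$ and $M\ge\delta(z)$. If $q\in\cQ_M(z)$ and $w:[0,\tau]\to V_M(z)$ is measurable, then
\[\int_0^\tau|\omega(w_t,q_t)|\,dt\le M/4.\]
\end{lemma}

\begin{proof}
The form $\omega$ is the sum of the area forms of the $n$ complex coordinate lines, and $a_M(z)\le M/(32n)$. So it suffices to show that each line contributes at most $8a_M(z)$.

Project everything to one such line, and let $W$ be the closure of the image of $V_M(z)$. Choose $p_1,p_2\in W$ maximizing $m=|\det(p_1,p_2)|$. The triangle with vertices $0,p_1,p_2$ lies in $W$, so $m\le2a_M(z)$.

Suppose that $m>0$. By Cramer's rule, the coordinates $x_1,x_2$ in the basis $p_1,p_2$ satisfy $|x_i|\le1$ on $W$. Restricting $q$ to the times where $x_i(q_t)$ is positive, and then to those where it is negative, gives $\int|x_i(q_t)|\,dt\le2$. Therefore
\[\int_0^\tau|\det(w_t,q_t)|\,dt\le m\int_0^\tau\big(|x_1(q_t)|+|x_2(q_t)|\big)\,dt\le4m\le8a_M(z).\]
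If $m=0$, then $W$ lies in a real line through $0$. The same restriction argument puts almost every $q_t$ in that line, and the integral vanishes.
\end{proof}

\subsection{Almost Monotonicity}\label{ss:mono}
When $\delta(z)>0$, define
\[W(z)=v(z)+\tfrac12V_{\delta(z)}(z).\]
This convex set also lies in the ball of radius $2\tau$ about $0$. The factor $\frac12$ leaves room to absorb the relative motion of two orbits.

\begin{lemma}\label{lem:mono}
Let $z,z'\in X$.
\begin{itemize}
\item[(a)] If $\delta(z)=0$, then $\omega(z'-z,z'_t-z_t)\ge0$ for all $t\in[0,\tau]$.
\item[(b)] If $\delta(z),\delta(z')>0$, then all $\xi\in W(z)$ and $\xi'\in W(z')$ satisfy
\[\langle\xi-\xi',\,z'-z\rangle\le\tfrac32\max\{\delta(z),\delta(z')\}.\]
\end{itemize}
\end{lemma}

\begin{proof}
We use the notation
\[d_t=z'_t-z_t,\qquad r_t=\nabla F(z'_t)-\nabla F(z_t),\qquad I_t=\int_0^tr_s\,ds,\qquad D_t=\int_0^t\langle r_s,d_s\rangle\,ds.\]
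Hamilton's equation gives $d_t=d_0+JI_t$. Hence, for every vector $u$,
\begin{equation}\label{eq:move}
\langle u,d_0\rangle=\langle u,d_t\rangle-\omega(I_t,u).
\end{equation}
Take $w=z'_t$ in the definition of $\cE(z_t,q)$ and $w=z_t$ in that of $\cE(z'_t,q')$. Adding the results, we find that
\begin{equation}\label{eq:two}
\langle q-q'-r_t,\,d_t\rangle\le\cE(z_t,q)+\cE(z'_t,q')\qquad\text{for all }q,q'.
\end{equation}
For $q=r_t$ and $q'=-r_t$, these choices of $w$ attain the suprema, so
\begin{equation}\label{eq:exact}
\cE(z_t,r_t)+\cE(z'_t,-r_t)=\langle r_t,d_t\rangle.
\end{equation}
In particular, $D_t$ is nonnegative and nondecreasing.

\smallskip
{\bf Part (a).} Fix $t$ and any $M>D_t$. By \eqref{eq:exact}, the map $1_{[0,t]}\cdot r$ belongs to $\cQ_M(z)$, and $I_s\in V_M(z)$ for $s\le t$. By \eqref{eq:move} and Lemma \ref{lem:area},
\[\omega(d_0,d_t)=\langle I_t,d_0\rangle=D_t-\int_0^t\omega(I_s,r_s)\,ds\ge D_t-M/4.\]
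Now let $M$ decrease to $D_t$.

\smallskip
{\bf Part (b).} Put $\delta=\max\{\delta(z),\delta(z')\}$, $D=D_\tau$ and $M=\max\{D,\delta\}$. There are $q\in\cQ_\delta(z)$ and $q'\in\cQ_\delta(z')$ such that
\[\xi-\xi'=\int_0^\tau u_t\,dt,\qquad\text{where}\quad u_t=\tfrac12q_t-\tfrac12q'_t-r_t.\]
By \eqref{eq:two}, we have $\int\langle u_t,d_t\rangle\,dt\le\delta-D/2$. By \eqref{eq:exact}, we have $r\in\cQ_M(z)$ and $-r\in\cQ_M(z')$. Thus $I_t\in V_M(z)$ and $-I_t\in V_M(z')$ for all $t$. Apply Lemma \ref{lem:area} at $z$ to $q$ and $r$, and at $z'$ to $q'$. This gives
\[\int_0^\tau|\omega(I_t,u_t)|\,dt\le\frac M8+\frac M8+\frac M4=\frac M2.\]
Finally, \eqref{eq:move} yields $\langle\xi-\xi',d_0\rangle\le\delta+(M-D)/2\le3\delta/2$.
\end{proof}

\subsection{A Covering Argument}\label{ss:cover}
We write $|\cdot|$ for the area of a planar set.

\begin{lemma}\label{lem:cover}
Let $E\subset\R^2$ be measurable, let $\Delta\subset\R^2$ be a closed disk and let $L>0$. Suppose that each $x\in E$ is assigned a convex set $W_x\subset\Delta$ of positive area, and that
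\[\langle\xi-\xi',\,x'-x\rangle\le L\cdot\max\{|W_x|,|W_{x'}|\}\qquad\text{for all }\xi\in W_x\text{ and }\xi'\in W_{x'}.\]
Then $|E|\le1024\pi^2L^2|\Delta|$.
\end{lemma}

\begin{proof}
We may assume that each $W_x$ is closed. By John's theorem, $W_x$ contains an ellipse $m_x+B_x$, with $B_x$ centered at $0$ and $|W_x|\le4|B_x|$. Call $C_x=m_x+\frac12B_x$ the \emph{core} of $x$.

For $k=0,1,2,\dots$ in turn, consider the points with $2^{-k-1}<|W_x|/|\Delta|\le2^{-k}$. Select a maximal family of them whose cores are disjoint from each other and from all cores selected earlier. Each family is finite. By maximality, for every $x'\in E$ there is a selected $x$ with
\[C_x\cap C_{x'}\ne\emptyset\qquad\text{and}\qquad|W_{x'}|\le2|W_x|.\]

Take $\xi'\in C_x\cap C_{x'}$. For every $b\in B_x$, the point $\xi=\xi'+b/2$ lies in $W_x$. The hypothesis gives $\langle b,x'-x\rangle\le16L|B_x|$. In terms of the polar ellipse $B_x^\circ$, this says that
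\[x'\in x+16L|B_x|\cdot B_x^\circ.\]
Since $|B_x|\cdot|B_x^\circ|=\pi^2$, the set on the right has area $1024\pi^2L^2|C_x|$. The selected cores are disjoint subsets of $\Delta$, so summing over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
By Lemma \ref{lem:mono}(a), it suffices to bound the volume of $\{\delta(z)>0\}$. By \eqref{eq:critical}, this is the union of the Borel sets
\[E_\Pi=\{z\in X\ :\ \delta(z)>0\ \text{ and }\ a^\Pi_{\delta(z)}(z)=\delta(z)/(32n)\}.\]
Fix $\Pi$ and an affine plane parallel to it. To each point $z$ of $E_\Pi$ in that plane, assign the projection $W_z$ of $W(z)$ to $\Pi$. It has area $\delta(z)/(128n)$ and lies in the disk of radius $2\tau$. Differences of points of the affine plane lie in $\Pi$. So Lemma \ref{lem:mono}(b) gives the hypothesis of Lemma \ref{lem:cover} with $L=192n$.

Every such slice of $E_\Pi$ therefore has area at most $K'n^2\tau^2$, with $K'$ universal. By Fubini's theorem,
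\[\vol(E_\Pi)\le K'n^2\tau^2\cdot\vol_{2n-2}(X'),\]
where $X'$ is the orthogonal projection of $X$ to $\Pi^\perp$. The Rogers--Shephard inequality \cite{RS} states that
\[|X\cap\Pi|\cdot\vol_{2n-2}(X')\le\tbinom{2n}2\vol(X).\]
Here $|X\cap\Pi|\ge\pi$, because $X$ contains the unit ball. Summing over the $\binom{2n}2$ planes completes the proof.
\end{proof}

\subsection{Proof Of The Two Bounds}\label{ss:proof}

\begin{proof}[Proof of \eqref{eq:upper} and \eqref{eq:lower}]
We may assume that $X$ is convex and normalized.

\smallskip
{\bf Upper Bound.} Let $z\ne0$ be an interior point of $X$ satisfying the conclusion of Proposition \ref{prop:short}. Take $z'=z+\epsilon\zeta$, divide by $\epsilon^2$ and let $\epsilon\to0$. We get $\omega(\zeta,\Phi_t(z)\zeta)\ge0$ for all $\zeta$ and all $t\le\tau$. By Lemma \ref{lem:wind}(b),
\begin{equation}\label{eq:short}
\mu\{\rho_\tau^+>3n/4\}\le Kn^6\tau^2\qquad\text{for all }\tau>0.
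\end{equation}

Fix $T>0$. Call an interval $[s,s+\tau]$ \emph{fast} for $z\in Y$ if $\rho_\tau^+(z_s)>3n/4$. Let $N(z)$ count the fast intervals among $[0,T]$ and its dyadic subintervals. By \eqref{eq:short} and the invariance of $\mu$,
\[\int_YN\,d\mu\le\sum_{k\ge0}2^k\cdot Kn^6(2^{-k}T)^2=2Kn^6T^2.\]
Since $S$ is bounded on $Y$, very short intervals are never fast. Starting from $[0,T]$, bisect fast intervals until none is left. The resulting partition has at most $N(z)+1$ intervals, so $\rho_T^+\le\frac{3n}4(N+1)$ by subadditivity.

Let $E\subset Y$ be an invariant set of positive measure. Then \eqref{eq:finite} gives
\[\int_E\rot\,d\mu\le\frac{3n}4\Big(\frac{\mu(E)}T+2Kn^6T\Big).\]
Choose $T=n^{-3}\mu(E)^{1/2}$ and use $c(X)\le4\pi n^2$. For a universal constant $A_0$, we obtain
\begin{equation}\label{eq:sets}
\int_Ef\,d\mu\le A_0\,n^6\,\mu(E)^{1/2}.
\end{equation}
Taking $E=\{f\ge t\}$ proves \eqref{eq:upper}.

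\smallskip
{\bf Lower Bound.} All integrals are now over $Y$ with respect to $\mu$, and dots denote derivatives along the flow. For a $1$-homogeneous vector field $V$, the divergence theorem gives
\[\int\operatorname{div}V=n\int\langle V,\nabla H\rangle.\]
Take $V=\nabla H$, and then $V=(z^1,0,\dots,0)$. Using \eqref{eq:normal}, we get
\[\int\tr S\le4n\qquad\text{and}\qquad\int|\dot z^1|\ge n^{-2}.\]
The derivative of $\langle z^1,\dot z^1\rangle$ along the flow has integral zero. Therefore
\[n^{-4}\le\int|\dot z^1|^2=-\int\langle z^1,\ddot z^1\rangle\le2n\int|\ddot z|.\]
Since $\ddot z=JS\dot z$ and $S\ge0$, we have $|\ddot z|^2\le\tr S\cdot\langle S\dot z,\dot z\rangle$. By the Cauchy--Schwarz inequality,
\[\int\langle S\dot z,\dot z\rangle\ge\frac1{4n}\Big(\int|\ddot z|\Big)^2\ge\frac1{16n^{11}}.\]

The linearized flow preserves the vector field $\dot z$, and $|\dot z|\le2$. Lemma \ref{lem:wind}(c), applied to a plane containing $\dot z$, gives $\rho_T^+\ge\frac1{8\pi}\int_0^T\langle S\dot z,\dot z\rangle\,dt$. Integrate over $Y$, let $T\to\infty$ and use $c(X)\ge\pi$. This shows that $\int f\ge n^{-11}/128$.

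The invariant set $E=\{f\ge n^{-11}/256\}$ thus satisfies $\int_Ef\,d\mu\ge n^{-11}/256$. By \eqref{eq:sets}, we have $\mu(E)\ge(256A_0)^{-2}n^{-34}$. This proves \eqref{eq:lower}.
\end{proof}

\section{Sharpness And Non-Convex Examples}\label{s:examples}
We first use toric domains to complete the proof of Theorem \ref{thm:main} and to prove its corollaries. We then turn to perturbations of an arbitrary convex domain.

\subsection{Toric Examples}\label{ss:toric}
Suppose that $H$ is a smooth function of the variables $x_j=|z^j|^2$, with partial derivatives $H_j$. The flow multiplies $z^j$ by $\exp(2iH_jt)$. Following the tangent planes of the invariant Lagrangian tori, we find that almost everywhere
\begin{equation}\label{eq:toric}
\rot=\frac1\pi\sum_jH_j.
\end{equation}

\begin{lemma}\label{lem:lq}
Let $0<q\le1$ and $L=2n^{2/q}$. Then the domain $X_{q,\epsilon}$ satisfies
\[\mu\{f\ge L^{-1}(2s)^{q/2-1}\}\ge L^{-n}s\qquad\text{for all }s\in[\epsilon^2,1].\]
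\end{lemma}

\begin{proof}
From \eqref{eq:lq}, we have $|z|^2\le H\le L|z|^2$ and $H_j>0$ for all $j$. On a closed orbit of period $T$, the number $TH_j$ is a positive integer multiple of $\pi$ whenever $x_j\ne0$. By Euler's identity, $T=\sum_jx_jTH_j\ge\pi|z|^2$. Hence $c(X_{q,\epsilon})\ge\pi/L$.

Put $\sigma=|z^1|^2/|z|^2$. Differentiating \eqref{eq:lq} gives
\[H_1\ge H^{1-q/2}\big(x_1+\epsilon^2|z|^2\big)^{q/2-1}\ge(\sigma+\epsilon^2)^{q/2-1}.\]
So $f\ge L^{-1}(2s)^{q/2-1}$ on the cone $\{\sigma\le s\}$. This cone fills the fraction $1-(1-s)^{n-1}\ge s$ of any ball centered at $0$. The domain lies between the balls of radii $L^{-1/2}$ and $1$, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The domain $X_{1,\epsilon}$ is convex, since $\sqrt H$ is a sum of norms. Lemma \ref{lem:lq} with $s=1/(2L^2t^2)$ gives
\[\mu\{f\ge t\}\ge\tfrac12L^{-n-2}\,t^{-2}\qquad\text{for}\quad1\le t\le(2L\epsilon)^{-1}.\]
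It remains to take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
The mean $M_p$ is nondecreasing in $p$. The bounds for $p<2$ and $p>0$ follow from \eqref{eq:upper} and \eqref{eq:lower}. The domains in the last part of Theorem \ref{thm:main} have $M_2^2\ge2a_n\log T$, so $M_2$ is unbounded.

It remains to make $M_0$ small. Write $z=(z^1,w)$, and for a large integer $k$ consider the convex domain given by
\[H=\big(|z^1|^{2k}+|w/k|^{2k}\big)^{1/k}.\]
The circle $w=0$ is an orbit of period $\pi$. By \eqref{eq:toric}, we have $f\le\epsilon_k:=4^{1-k}+(n-1)k^{-2}$ on the cone $\{2|z^1|\le|w/k|\}$. In the coordinates $(z^1,w/k)$, this cone is fixed and the domain lies between the balls of radii $1$ and $\sqrt2$. So the cone has measure at least some $m>0$ independent of $k$. Hence $\log M_0\le m\log\epsilon_k+M_1$, which tends to $-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lq}]
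Toric domains with all $H_j>0$ are called strictly monotone, and they are dynamically convex \cite{CE2}. For $q\ge1$, the function $\sqrt H$ is a norm. For $q<1$, take $s=\epsilon^2$ in Lemma \ref{lem:lq}. Then $\sup_tt^2\mu\{f\ge t\}$ is at least a constant times $\epsilon^{2q-2}$, which violates \eqref{eq:upper} for small $\epsilon$.
\end{proof}

\subsection{Perturbations In A Flow Box}\label{ss:box}
Let $X\subset\{|z|\le R\}$ be a convex domain whose boundary is positively curved and has a non-periodic Reeb orbit. Put $b=1/(\pi R^2)$.

Near a short arc of that orbit, choose symplectic coordinates $(e,s,u)\in\R\times\R\times\C^{n-1}$. We arrange that $H=1+e$, that the flow is generated by $\partial_s$, and that the arc is $\{e=0,\ 0\le s\le\ell,\ u=0\}$. Let $B_r\subset\C^{n-1}$ be the ball of radius $r$ about $0$. We call $[0,\ell]\times B_r\subset Y$ the \emph{box}.

Let $T(r)$ be the infimum of the times between an exit from the box and the next entrance. Then $T(r)\to\infty$ as $r\to0$, since otherwise a limit of such orbit segments would close up the arc. Below, $C$ denotes constants that depend only on $X$, the chart and fixed cutoff functions. In particular, they do not depend on $r$.

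\begin{construction}
Let $h(s,u)$ be smooth, $C^1$-small and compactly supported in $(0,\ell)\times B_r$. Replace the box by the graph $\{e+h=0\}$. The new hypersurface $Y_h$ bounds a domain $X_h$.
\end{construction}

By the implicit function theorem, $X_h\to X$ in $C^1$ and $W^{2,p}$ if $h\to0$ in $C^1$ and $W^{2,p}$. The Reeb orbits of $Y_h$ cross the box along the curves $(s,\psi_s(u))$, where $\psi_s$ is the Hamiltonian flow of $h$ on $\C^{n-1}$. Reeb time and contact volume in the box are uniformly comparable to $ds$ and $ds\,du$. If $P$ is the first return map of $Y$ to $\{0\}\times B_r$, then that of $Y_h$ is $P\circ\psi_\ell$.

We define the \emph{winding of $h$ at $u$} to be $\rho_\C$ of the path $d\psi_s(u)$ in $\Sp(2n-2)$. By Lemma \ref{lem:wind}(a), it is additive under concatenation of Hamiltonians up to an error depending only on $n$.

\begin{lemma}\label{lem:box}
Transport a Lagrangian plane $\Lambda\subset TY_h$ along a Reeb orbit of $Y_h$. A segment of duration $t$ outside the box contributes at least $bt-n/2$ to its winding. A crossing of the box that enters at $u$ contributes the winding of $h$ at $u$, up to an error of at most $C$.
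\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:pointwise}. For the second, note that $\Lambda$ contains the characteristic direction. Its transport therefore depends only on the hypersurface, and can be computed with the Hamiltonian $e+h$. In the chart, the transported plane is spanned by the Hamiltonian vector field of $e+h$ and the lift to $TY_h$ of $d\psi_s\Lambda'$, for some Lagrangian plane $\Lambda'\subset\C^{n-1}$. Since $h$ is $C^1$-small, this plane is uniformly close to $\R\partial_s\oplus d\psi_s\Lambda'$.

The differential of the chart is a map from a fixed compact contractible set to $\Sp(2n)$. It lifts to a compact subset of the universal cover, so it changes windings by a bounded amount. Lemma \ref{lem:wind}(a) completes the proof.
\end{proof}

\begin{construction}
Fix a smooth function $\chi$ on $[0,\infty)$ with $0\le\chi'\le1$, with $\chi'=1$ on $[0,1/4]$ and with $\chi=0$ on $[1/2,\infty)$. The \emph{twist of strength $\beta\in\R$} on the ball of radius $\varrho$ about $u_*$ is the Hamiltonian
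\[\pi\beta\varrho^2\cdot\chi\big(|u-u_*|^2/\varrho^2\big).\]
We call the concentric ball of radius $\varrho/2$ the \emph{inner ball}.
\end{construction}

A twist has $C^1$ norm $O(|\beta|\varrho)$ and $C^2$ norm $O(|\beta|)$. Its time one map multiplies $u-u_*$ by $\exp(2\pi i\beta\chi')$. Its linearized flow is the corresponding scalar rotation composed with a shear in one complex line. The complex linear part of that shear has determinant in $1+i\R$. So the winding of the twist is within $1/4$ of $(n-1)\beta\chi'$, and it equals $(n-1)\beta$ on the inner ball.

\subsection{Main Construction}\label{ss:construction}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Volume and minimal period are continuous on convex domains. The Ruelle invariant is $C^2$-continuous, by \eqref{eq:finite} with $E=Y$. Any convex domain is a $C^\infty$-limit of positively curved ones with nondegenerate Reeb flow, and these have only countably many closed orbits. By a diagonal argument, we may therefore assume that $X$ is as in \S\ref{ss:box}.

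We construct four Hamiltonians $h_1,\dots,h_4$ on $B_r$, with time one maps $\psi^1,\dots,\psi^4$. The function $h$ runs them in the order $h_4,h_3,h_2,h_1$, using fixed time reparametrizations on four disjoint subintervals of $(0,\ell)$. The return map of $Y_h$ is then $P\psi^1\psi^2\psi^3\psi^4$. By a \emph{revolution} we mean an orbit segment between two consecutive entrances to the box.

\smallskip
{\bf Closing An Orbit.} Fix $\theta<1$ with $\theta^{2n-2}>1/2$. By Poincar\'e recurrence, $P$ is defined almost everywhere on $B_r$. It is injective and preserves volume, so $P(B_{\theta r})\cap B_{\theta r}$ has positive volume. Choose $u_0\in B_{\theta r}$ with $u_1=P(u_0)\in B_{\theta r}$. After discarding a null set, we may assume that its orbit misses $\{0\}\times\partial B_r$, so that $P$ is smooth near $u_0$.

Let $h_1$ be the linear Hamiltonian generating translation by $u_0-u_1$, multiplied by a fixed cutoff function of $u/r$ that equals $1$ on $B_{\theta r}$. Then $P\psi^1(u_1)=u_1$. The $C^1$ norm of $h_1$ is at most $Cr$. Its $C^2$ norm, and hence its winding, is bounded by $C$. In particular, $h_1\to0$ in $W^{2,p}$ as $r\to0$, for every $p<\infty$.

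\smallskip
{\bf Creating A Periodic Tube.} Fix a small $r$. The symplectic germ $(P\psi^1)^{-1}$ fixes $u_1$. It is the time one map of a time-dependent Hamiltonian that is $O(|u-u_1|^2)$ near $u_1$. Indeed, rescaling joins the germ to its linear part, and the symplectic group is connected. Cut this Hamiltonian off at scale $\varrho$, inside the ball of radius $\varrho/2$ about $u_1$, and call the result $h_2$.

As $\varrho\to0$, the $C^1$ norm of $h_2$ tends to $0$ and its $C^2$ norm stays bounded. Its winding is thus at least $-N$, for a positive integer $N$ independent of $\varrho$. Let $h_3$ be the twist of strength $N$ on the ball of radius $\varrho$ about $u_1$. On the inner ball, $\psi^3$ is the identity and the winding of $h_3$ is at least $N$. Outside the inner ball, $h_2$ vanishes. Hence the concatenation of $h_3,h_2,h_1$ has winding at least $-C$ everywhere. Taking $\varrho$ small makes $h_2$ and $h_3$ as small as we like in $C^1$ and in any given $W^{2,p}$ with $p<\infty$.

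The map $P\psi^1\psi^2\psi^3$ is now the identity on a small ball $U$ about $u_1$. Let $m$ be the winding of a Lagrangian plane over the revolution through $u_1$ when $h_4=0$. By Lemma \ref{lem:box}, $m\ge bT(r)-C$. After shrinking $U$, the same lemma gives the following for every $C^1$-small $h_4$ supported in $U$, with $C_0$ independent of $r$ and $h_4$.
\begin{itemize}
\item[(i)] The return map preserves $U$ and equals $\psi^4$ there. The return times on $U$ are bounded above independently of $h_4$.
\item[(ii)] A revolution starting at $u\in U$ has winding within $C_0$ of $m+w(u)$, where $w$ is the winding of $h_4$.
\item[(iii)] A revolution starting outside $U$ has winding at least $bT(r)-C_0$.
\end{itemize}

Closed orbits of $Y$ or $Y_h$ with period less than $T(r)$ miss the box. So $c(X_h)=c(X)$ for small $r$. Also, $\vol(X_h)\to\vol(X)$ as $h\to0$ in $C^1$.

\smallskip
{\bf Slow Case.} Define $\beta$ by $m+(n-1)\beta=C_0+n+1$. This number is negative for small $r$. Let $h_4$ be the twist of strength $\beta$ on a ball in $U$ about $u_1$. By shrinking that ball, we make $h_4$ as small as we like in $C^1$ and in any given $W^{2,p}$ with $p<\infty$.

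By (ii) and (iii), every revolution has winding at least $n$. The orbits through the inner ball form a set of positive measure on which
\[\rot\le(2C_0+n+1)/T(r).\]
For small $r$, this violates Lemma \ref{lem:pointwise}, so $X_h$ is not symplectically convex. Let $r\to0$, and choose the other parameters so that $h\to0$ in every $W^{2,p}$ with $p<\infty$. This gives the sequence $X_k^-$.

\smallskip
{\bf Fast Case.} Let $\beta$ be large. Choose finitely many disjoint balls in $U$, with radii at most $\beta^{-2}$ and total volume $\beta^{-2}\log\beta$. Let $h_4$ be the sum of the twists of strength $\beta$ on these balls. Then
\[\|h_4\|_{C^1}=O(\beta^{-1})\qquad\text{and}\qquad\|h_4\|_{W^{2,p}}^p=O(\beta^{p-2}\log\beta).\]
By (i) and (ii), the orbits through the inner balls form an invariant set of measure at least $a\beta^{-2}\log\beta$ on which $\rot\ge a\beta$. Here $a>0$ is independent of $\beta$. For large $\beta$, this violates \eqref{eq:upper}, so $X_h$ is not symplectically convex.

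In this case $h$ has winding at least $-C$ everywhere. For small $r$, Lemma \ref{lem:box} shows that every revolution has winding at least $n$, and that $\rot\ge b/2$ on $Y_h$. Let $r\to0$, with $\varrho\to0$ and $\beta\to\infty$ sufficiently fast. This gives the sequence $X_k^+$.

\smallskip
{\bf Dynamical Convexity.} A closed orbit that misses the box is an orbit of the positively curved hypersurface $Y$, with the same index. That index is at least $n+1$ by \cite{HWZ}. Any other closed orbit consists of revolutions, each of winding at least $n$. Its mean index, which is twice the asymptotic winding per period, is therefore at least $2n$. The Conley--Zehnder index differs from the mean index by at most $n-1$ \cite{SZ}, so it is again at least $n+1$.

\smallskip
{\bf Ruelle Invariant.} Consider either sequence, with measures $\mu_k$ and Hessians $S_k$. By \eqref{eq:finite}, the average of $\rot$ on any domain is within $n/(2\tau)$ of the average of $\rho_\tau^+/\tau$. So it suffices to show that the latter averages converge to that of $X$ for each fixed $\tau$.

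Let $Z_k$ be the set of points whose orbit meets the box during $[0,\tau]$. Outside $Z_k$, the function $\rho_\tau^+$ and the contact volume form are those of $Y$. Moreover, $\mu_k(Z_k)\to0$, and $S_k$ is bounded in $L^{3/2}$. By Lemma \ref{lem:wind}(c), the invariance of $\mu_k$ and H\"older's inequality,
\[\int_{Z_k}|\rho_\tau^+|\,d\mu_k\le\frac{n\tau}{2\pi}\cdot\|S_k\|_{L^{3/2}(\mu_k)}\cdot\mu_k(Z_k)^{1/3}\longrightarrow0.\]
Hence $\Ru(X_k^\pm)\to\Ru(X)$, which completes the proof.
\end{proof}

\end{document}
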